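\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cK}{\overline{\mathcal{K}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
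\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Necessity of a coercive mass for cubic NLS systems]{Necessity of a coercive conserved mass\\ for the boundedness of solutions\\ to cubic nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which two-component cubic nonlinear Schr\"odinger systems on the line, with real coefficients, admit an a priori bound in $L^2$. Outside an explicit set of codimension at least four in the twelve-dimensional space of coefficients, such a bound holds if and only if the system has a coercive conserved mass. Without such a mass, the solution with generic data in $H^k$ either blows up or is unbounded in $L^2$, and norm inflation occurs in $H^s$ for $-1/2<s<0$. This applies to every system that has no conserved mass at all. It also applies to every system without coercive mass in the class for which Masaki proved that small localized solutions are global and bounded. The growth is in general invisible to the corresponding system of ordinary differential equations. We produce it by colliding two trains of pulses, whose phases at the collisions serve as controls.
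\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{E:NLS}
(i\partial_t+\partial_x^2)u=F(u),\quad (t,x)\in\R\times\R,\qquad u(0)=u_0,
\end{equation}
for $u={}^t(u_1,u_2)$ with values in $\C^2$, where
\begin{align*}
F_1(u)&=\lambda_1|u_1|^2u_1+\lambda_2|u_1|^2u_2+\lambda_3u_1^2\ol{u_2}+\lambda_4|u_2|^2u_1+\lambda_5u_2^2\ol{u_1}+\lambda_6|u_2|^2u_2,\\
F_2(u)&=\lambda_7|u_1|^2u_1+\lambda_8|u_1|^2u_2+\lambda_9u_1^2\ol{u_2}+\lambda_{10}|u_2|^2u_1+\lambda_{11}u_2^2\ol{u_1}+\lambda_{12}|u_2|^2u_2
\end{align*}
and $(\lambda_1,\dots,\lambda_{12})\in\R^{12}$. Our purpose is to find the coefficients for which the solutions stay bounded in $L^2$.

By the standard local theory \cite{Ts,Caz}, each $u_0\in L^2$ generates a unique maximal solution in $C([0,T_+);L^2)\cap L^6_{\rm loc}([0,T_+);L^6)$. It depends continuously on $u_0$, and $\|u(t)\|_{L^2}\to\infty$ as $t\to T_+$ if $T_+<\infty$.

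For the single equation with nonlinearity $\lambda|u|^2u$ the answer is read off from $\lambda$. The mass is conserved when $\lambda$ is real, and small localized solutions then exhibit modified scattering \cite{Oz,HN}. When $\Im\lambda>0$ there are small solutions which blow up \cite{Kita}.

For systems, the usual substitute for the reality of $\lambda$ is the \emph{weak null gauge condition}. It asks for a conserved mass
\begin{equation}\label{E:mass}
\int_\R\big(\gamma_1|u_1|^2+2\gamma_2\Re(\ol{u_1}u_2)+\gamma_3|u_2|^2\big)\,dx
\end{equation}
which is coercive, that is, $\gamma_1\gamma_3>\gamma_2^2$. Under this condition or its dissipative variant, the decay of small localized solutions was obtained in \cite{Kim,LS}. Katayama and Sakoda \cite{KS} described their asymptotics by the ODE system
\begin{equation}\label{E:ODE}
i\tfrac{d}{dt}a=F(a).
\end{equation}

Masaki \cite{M} discovered that the condition is not needed for small data in the weighted space $H^{0,1}$. His model is
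\begin{equation}\label{E:model}
(i\partial_t+\partial_x^2)u_1=|u_2|^2u_2,\qquad (i\partial_t+\partial_x^2)u_2=|u_1|^2u_1 .
\end{equation}
It has no coercive mass, but \eqref{E:ODE} conserves $|a_1|^4+|a_2|^4$. From this he deduced that small localized solutions are global and bounded in $L^2$. Masaki, Segata and Uriya \cite{MSU3} reached further systems by using non-polynomial invariants of \eqref{E:ODE}.

In the opposite direction, growth of the $L^2$ norm is known for certain triangular systems \cite{MSU2,KMSU} and for the AKNS system \cite{MSU4}. The latter also has explicit blowup solutions (see \cite{Ge}). In all the examples in the literature that we know, \eqref{E:ODE} itself has unbounded solutions.

These results leave open what the weak null gauge condition really means. Can a bound for the ODE system, or some non-quadratic conserved quantity, replace it for general data? We show that it cannot. Apart from a thin set of coefficients, the condition is necessary as well as sufficient for boundedness.

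\subsection{Main results}
We use the matrix-vector representation of \cite{MSU2}:
\[
\sA=\begin{bmatrix}
\lambda_2-\lambda_3&-\lambda_1+\lambda_8-\lambda_9&-\lambda_7\\
\lambda_5&-\lambda_3+\lambda_{11}&-\lambda_9\\
\lambda_6&-\lambda_4+\lambda_5+\lambda_{12}&-\lambda_{10}+\lambda_{11}
\end{bmatrix},
\]
\[
(v_1,v_2,v_3)=\big(\lambda_8-2\lambda_9,\ \tfrac12(-\lambda_2+2\lambda_3-\lambda_{10}+2\lambda_{11}),\ \lambda_4-2\lambda_5\big).
\]
These are linear coordinates on the space of coefficients. The mass \eqref{E:mass} is conserved exactly when the column $\Gamma={}^t(\gamma_1,\gamma_2,\gamma_3)$ lies in $\Ker\sA$ \cite{MSU2}. Thus the weak null gauge condition is
\begin{equation}\label{E:WNG}
\Ker\sA\cap\mathcal P_+\neq\emptyset,\qquad \mathcal P_+:=\{\Gamma\ ;\ \gamma_1\gamma_3>\gamma_2^2\}.
\end{equation}
We need two more matrices,
\begin{equation}\label{E:CT}
\sC:=\frac{\tr\sA}{2}\,\mathrm{Id}+\begin{bmatrix}-v_2&v_1&0\\-v_3/2&0&v_1/2\\0&-v_3&v_2\end{bmatrix},\qquad \sT:=2\sA-\sC .
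\end{equation}
The matrix $2\sC$ also appears in the criterion for conservation of momentum and energy (see \cite[Theorem 1.3]{M2}). For row vectors $X,Y\in\R^3$ we put
\[
\langle X,Y\rangle:=2X_1Y_3+2X_3Y_1-X_2Y_2,\qquad q(X):=\langle X,X\rangle,
\]
and we let $\K:=\{X\ ;\ q(X)>0,\ X_1>0\}$.

\begin{assumption}\label{A:main}
Either $\rank\sA\ne2$, or both of the following hold:
\begin{enumerate}
\item[(a)] $\sT\sA\neq0$;
\item[(b)] there are no $N\in\partial\K\setminus\{0\}$ and $N'\in\R^3$ with $N'\sA=N$, $N\sA=0$ and $\langle N,N'\rangle=0$.
\end{enumerate}
\end{assumption}

Our main result is the following.

\begin{theorem}\label{T:main}
Under Assumption \ref{A:main}, the following are equivalent.
\begin{enumerate}
\item The system has a coercive conserved mass, that is, \eqref{E:WNG} holds.
\item There is $C_*\ge1$ such that
\begin{equation}\tag{B}\label{E:B}
\|u(t)\|_{L^2}\le C_*\|u_0\|_{L^2}\quad\text{for all }u_0\in C_c^\infty\text{ and }0\le t<T_+ .
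\end{equation}
\item For some integer $k\ge0$, the set of $u_0\in H^k$ whose solution satisfies $T_+=\infty$ and $\sup_{t\ge0}\|u(t)\|_{L^2}<\infty$ is not meagre in $H^k$.
\end{enumerate}
\end{theorem}

That (1) implies (2) and (3) is classical. The content of the theorem is the converse, and the next result says more precisely what happens without a coercive mass.

\begin{theorem}\label{T:growth}
Suppose that Assumption \ref{A:main} holds and that \eqref{E:WNG} fails. Let $k\ge0$ be an integer and let $\delta>0$.
\begin{enumerate}
\item There are $u_0\in C_c^\infty$ and $t\in(0,T_+)$ with $\|u_0\|_{H^k}\le\delta$ and $\|u(t)\|_{L^2}\ge\delta^{-1}$.
\item The set of $u_0\in H^k$ for which $\sup_{0\le t<T_+}\|u(t)\|_{L^2}=\infty$ is a dense $G_\delta$ subset of $H^k$.
\item If $-\frac12<s<0$, there are $u_0\in C_c^\infty$ and $0<t<\min(\delta,T_+)$ with $\|u_0\|_{H^s}\le\delta$ and $\|u(t)\|_{H^s}\ge\delta^{-1}$.
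\end{enumerate}
\end{theorem}

The systems treated in \cite{M} are those with $\sA^2\Gamma=-\omega^2\Gamma$ for some $\omega>0$ and $\Gamma\in\mathcal P_+$.

\begin{corollary}\label{C:M}
The conclusions of Theorem \ref{T:growth} hold for every system with $\det\sA\ne0$. They also hold for every system in the class of \cite{M} that has no coercive mass, and in particular for \eqref{E:model}.
\end{corollary}

\begin{remark}
By Theorem \ref{T:growth} (1), these systems have no conserved functional of any form which is bounded near $0$ in $H^k$ and has $L^2$-bounded sublevel sets. There is no conflict with \cite{M}, because our data are not small in $H^{0,1}$. Part (3) should be compared with the single cubic equation with real coefficient, which is well-posed in $H^s$ for all $s>-\frac12$ \cite{HKV}.
\end{remark}

\begin{remark}
We do not decide whether the growth in part (2) takes finite or infinite time. Finite time blowup cannot hold in this generality. For instance, the system with $F=(0,|u_1|^2u_1)$ satisfies the hypotheses of Theorem \ref{T:growth}, and all its $L^2$ solutions are global by the Strichartz estimate.
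\end{remark}

\subsection{The exceptional systems}
Assumption \ref{A:main} fails only on a set of codimension at least four.

Consider first (a). The second matrix in the definition of $\sC$ is skew with respect to $\langle\cdot,\cdot\rangle$, so it has rank two unless it vanishes. Hence, for each $\sA$ of rank two, at most one $(v_1,v_2,v_3)$ gives $\sT\sA=0$. This leaves at most eight parameters.

If (b) fails, then $N\sA=0$ and $\sA$ maps the plane $\{X;\langle N,X\rangle=0\}$ into $\R N$. These are five linear conditions on $\sA$, and the direction of $N$ has one degree of freedom.

We leave the exceptional systems open. Appendix \ref{S:ex} shows that some of them are beyond the reach of our method.

\subsection{Growth by collisions of two waves}
The ODE system governs a wave that has one velocity at each point. We use two waves with very different velocities. Their amplitudes solve a semilinear hyperbolic system, by weakly nonlinear geometric optics (see \cite{CDS}).

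Each wave is cut into short pulses separated by long gaps. In a gap, the polarization of a pulse runs around a periodic orbit of \eqref{E:ODE}, with a period that depends on the amplitude. A tiny change of the amplitude therefore lets us choose the point of the orbit at which the next collision occurs. The net effect of many collisions is described by a control system on $\R^3\times\R^3$, generated by linear vector fields built from $\sA$ and $\sT$. A Lie bracket computation shows that one wave can increase the mass of the other without being changed itself, unless a coercive mass forbids it.

Several ideas in this scheme have well-known precedents. Norm growth through a resonant model is the strategy of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Selecting phases by means of a large twist is reminiscent of the anti-integrable limit \cite{AA} and of constructions of orbits with unbounded energy \cite{BT}. The passage from large growth to generic unbounded orbits is the Baire argument of Hani \cite{Ha}. The use of Galilean boosts in negative Sobolev spaces goes back to \cite{KPV}.

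\medskip

In Section \ref{S:ode} we study the ODE system. Section \ref{S:cm} transfers the bound \eqref{E:B} to the hyperbolic system, and Section \ref{S:pulse} transfers it to the control system. In Section \ref{S:nec} we show that \eqref{E:B} implies \eqref{E:WNG}. The proofs of the main results are completed in Section \ref{S:growth}.

\section{Analysis of the ODE system}\label{S:ode}

\subsection{Notations}
Except for the columns $\Gamma$, vectors of $\R^3$ are rows and matrices act on them from the right. An eigenvector is a nonzero real row eigenvector. For $a\in\C^2$ let
\[
X(a):=\big(|a_1|^2,\ 2\Re(\ol{a_1}a_2),\ |a_2|^2\big)\in\cK,\qquad \I(a):=2\Im(\ol{a_1}a_2).
\]
Then $q(X(a))=\I(a)^2$. The pair $(X(a),\I(a))$ determines $a$ up to a phase factor, and every pair $(X,\pm\sqrt{q(X)})$ with $X\in\cK$ occurs. We put $m(X):=X_1+X_3$. Thus $m(X(a))=|a|^2$, and $m(X)\sim|X|$ on $\cK$.

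For $N\in\partial\K\setminus\{0\}$, the plane $N^\perp:=\{X;\langle N,X\rangle=0\}$ is tangent to $\partial\K$ at $N$. We have $q<0$ on $N^\perp\setminus\R N$ and $\langle N,\cdot\rangle>0$ on $\K$.

Let $Z:=\{X\sA\ ;\ X\in\R^3\}$. A column $\Gamma$ belongs to $\mathcal P_+$ exactly when $X\Gamma$ does not vanish on $\cK\setminus\{0\}$. By the separation theorem,
\begin{equation}\label{E:Z}
\eqref{E:WNG}\iff Z\cap\cK=\{0\}.
\end{equation}
Most of the proof takes place under the following condition:
\begin{equation}\tag{G}\label{E:G}
\sA\text{ has no eigenvector in }Z\cap\cK .
\end{equation}
Finally, $S_t$ denotes the flow of \eqref{E:ODE}. It satisfies $S_t(ca)=c\,S_{|c|^2t}a$ for $c\in\C$, and $S_{-t}a=\ol{S_t\ol a}$.

\subsection{The quadratic quantities of two waves}
Let $\sL(b):=(\partial F_j/\partial u_l)(b)$ be the complex Jacobian, taken with $\ol u$ fixed. Then $\sL(a)a=2F(a)$, $\sL(e^{i\theta}b)=\sL(b)$, and
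\begin{equation}\label{E:expand}
\begin{aligned}
F(ae^{i\theta}+be^{-i\theta})={}&(F(a)+\sL(b)a)e^{i\theta}+(F(b)+\sL(a)b)e^{-i\theta}\\
&+G_+e^{3i\theta}+G_-e^{-3i\theta},
\end{aligned}
\end{equation}
where $G_\pm$ are cubic polynomials in $a,b,\ol a,\ol b$.

\begin{lemma}\label{L:two}
Let $i\dot a=F(a)+\sL(b)a$, and write $X=X(a)$, $Y=X(b)$, $I=\I(a)$, $J=\I(b)$. Then
\begin{align}
\dot X&=I\,X\sA+J\,X\sC+I\,Y\sT,\label{E:X}\\
\dot I&=\langle X,X\sA+Y\sT\rangle+\tfrac12(\tr\sA)IJ.\label{E:I}
\end{align}
Moreover, $e^{s\sC}$ preserves $\K$, the matrix $\sC$ has an eigenvector in $\cK$, and
\begin{equation}\label{E:conf}
\langle X\sC,Y\rangle+\langle X,Y\sC\rangle=(\tr\sA)\langle X,Y\rangle\qquad(X,Y\in\R^3).
\end{equation}
\end{lemma}

\begin{proof}
For $b=0$, \eqref{E:X} is the identity of \cite{MSU2} (see \cite[Section 1]{M}). Differentiating $F$ gives $\sL(b)=\sL_0(Y)+iJ\sL_1$, where $\sL_0(Y)$ is real and linear in $Y$, and
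\[
\sL_1=\frac12\begin{bmatrix}\lambda_2-2\lambda_3&2\lambda_5-\lambda_4\\ \lambda_8-2\lambda_9&2\lambda_{11}-\lambda_{10}\end{bmatrix},\qquad \tr\sL_1=\tfrac12\tr\sA .
\]
A direct computation shows that $\dot a=\sL_1a$ implies $\dot X=X\sC$ and $\dot I=(\tr\sL_1)I$. Hence $e^{s\sC}$ preserves $\K$ and multiplies $q$ by $e^{s\tr\sA}$, which gives \eqref{E:conf}. If $a\in\C^2$ is an eigenvector of $\sL_1$, then $X(a)$ is an eigenvector of $\sC$.

For a real matrix $\mathscr M$, the quantity $\Im({}^t\ol a\mathscr Ma)$ is a multiple of $I$. Therefore $\sL_0(Y)$ contributes to $\dot X$ a term $I\,Y\sT'$, with a constant matrix $\sT'$. Taking $b=a$ and using $\sL(a)a=2F(a)$, we get $\sC+\sT'=2\sA$. This proves \eqref{E:X}.

Differentiating $I^2=q(X)$ gives \eqref{E:I} where $I\neq0$. Both sides of \eqref{E:I} are polynomials in $a,b,\ol a,\ol b$, so it holds everywhere.
\end{proof}

\subsection{Periodic orbits}
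For $X\in\cK$ let $g_X(s):=q(Xe^{s\sA})$. If $X=X(a)$, Lemma \ref{L:two} with $b=0$ gives
\begin{equation}\label{E:s}
X(S_ta)=Xe^{s(t)\sA},\qquad \dot s=\I(S_ta),\qquad \ddot s=\tfrac12g_X'(s),\qquad s(0)=0 .
\end{equation}
Let $\Omega$ be the set of $X\in\K$ for which the component of $\{g_X>0\}$ containing $0$ is a bounded interval $(s_-,s_+)$ with $g_X'(s_\pm)\ne0$. It is an open cone.

If $X(a)\in\Omega$, then by \eqref{E:s} the curve $t\mapsto(X(S_ta),\I(S_ta))$ is periodic. Its period $2\int_{s_-}^{s_+}g_X^{-1/2}ds$ is continuous on $\Omega$. It passes through all the points
\begin{equation}\label{E:orbit}
\big(Xe^{s\sA},\ \pm\sqrt{g_X(s)}\big),\qquad s_-\le s\le s_+ .
\end{equation}

\begin{lemma}\label{L:exit}
Let $\Pi\subset\R^3$ be an $\sA$-invariant subspace such that $\Pi\cap\cK$ contains no eigenvector of $\sA$. Let $M\in\Pi\cap\cK$, $M\neq0$.
\begin{enumerate}
\item $Me^{s\sA}\notin\cK$ for some $s>0$ and for some $s<0$.
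\item If $\dim\Pi=2$, then every $X\in\K$ close enough to $M$ belongs to $\Omega$.
\item If $\Pi=\R^3$, then $\Omega\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of $X\in\Pi$ with $Xe^{s\sA}\in\cK$ for all $s\ge0$ is a closed convex cone in $\cK$, invariant under $e^{s\sA}$ for $s\geq0$. Suppose that it is not $\{0\}$. By Brouwer's theorem it contains a unit eigenvector of $e^{s\sA}$ for each $s>0$. Letting $s\to0$, we obtain an eigenvector of $\sA$ in $\Pi\cap\cK$, a contradiction. The same argument applies to $-\sA$.

(2) Suppose first that $\Pi$ meets $\K$. Then $\Pi\cap\cK$ is a sector without eigenvectors, so the direction of $Me^{s\sA}$ crosses it monotonically during an interval $[s_-,s_+]\ni0$. If $N$ is on an edge of the sector, then $N^\perp\cap\Pi=\R N$, and so $\langle N,N\sA\rangle\ne0$. Thus $s_\pm$ are simple zeros of $g_M$. They persist for $X$ near $M$, and $g_X(0)>0$ gives $X\in\Omega$.

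Otherwise $M\in\partial\K$ and $\Pi=M^\perp$. Then $g_M(0)=g_M'(0)=0$ and $g_M''(0)=2q(M\sA)<0$. For $X\in\K$ near $M$, the function $g_X$ is strictly concave on a fixed small interval around $0$, positive at $0$ and negative at the endpoints. Again $X\in\Omega$.

(3) If $\langle N,N\sA\rangle$ vanished for all $N\in\partial\K$, the flow $e^{s\sA}$ would preserve $\partial\K$, contrary to (1). Putting $N=(c^2,2cd,d^2)$, we get a nonzero binary quartic. So $\langle N,N\sA\rangle$ vanishes on only finitely many rays of $\partial\K$. By (1), each point of $\K\setminus\Omega$ lies in the orbit of one of these rays under $e^{s\sA}$. These orbits form a null set.
\end{proof}

\subsection{Stability under linear perturbations}

\begin{lemma}\label{L:stab}
Assume \eqref{E:G}. There is $C>0$ such that every solution of $i\dot a=F(a)+B(t)a$ on a compact interval, with an integrable matrix function $B$, satisfies
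\[
\max|a|\le C\exp\Big(C\int|B|\,dt\Big)\min|a| .
\]
\end{lemma}

\begin{proof}
After subdividing the interval, it suffices to prove $\max|a|\le C\min|a|$ when $\int|B|\le\kappa$, for a small constant $\kappa$. We may assume $a\not\equiv0$. With $X=X(a)$ and $I=\I(a)$ we have
\begin{equation}\label{E:pert}
\dot X=I\,X\sA+E,\qquad |E|\le C|B||X| .
\end{equation}
Let $|X|$ be maximal at $t_1$. Dividing $X$ and $E$ by a constant, we may assume $|X(t_1)|=1$.

By Lemma \ref{L:exit} (1) with $\Pi=Z$ and by compactness, there are $\eps,d,R>0$ with the following property. For each unit vector $X_0\in\cK$ with $\dist(X_0,Z)\le\eps$, there are $-R\le s_-<0<s_+\le R$ such that $\dist(X_0e^{s_\pm\sA},\cK)\ge d$.

If $\dist(X(t_1),Z)>\eps$, we use that $\dot X-E\in Z$. It gives $\dist(X(t),Z)\ge\eps-C\kappa\ge\eps/2$ for all $t$.

Otherwise take $X_0=X(t_1)$, and set $s(t)=\int_{t_1}^tI$ and $\widetilde X=Xe^{-s\sA}$. As long as $s(t)$ stays in $[s_-,s_+]$, \eqref{E:pert} gives $|\widetilde X(t)-X_0|\le C_R\kappa$. Since $X(t)\in\cK$, it follows for small $\kappa$ that $s(t)$ never reaches $s_\pm$. Hence $|X(t)|\gtrsim1$ for all $t$.
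\end{proof}

\section{Reduction to a hyperbolic system}\label{S:cm}

The amplitudes $a,b$ of the two waves will solve
\begin{equation}\label{E:CM}
i\partial_\eta a=F(a)+\sL(b)a,\qquad i\partial_\xi b=F(b)+\sL(a)b .
\end{equation}
Here $\xi,\eta$ are characteristic coordinates, and $\xi+\eta$ is the time. The system is invariant under $(a,b)\mapsto(e^{i\theta(\xi)}a,e^{i\theta'(\eta)}b)$.

\subsection{Geometric optics}

\begin{proposition}\label{P:wkb}
Assume \eqref{E:B}. Let $(a,b)$ be a smooth solution of \eqref{E:CM} with compact support in the strip $0\le\xi+\eta\le T$. Put $\mathcal M(t):=\int(|a|^2+|b|^2)(\xi,t-\xi)\,d\xi$. Then $\mathcal M(T)\le C_*^2\mathcal M(0)$.
\end{proposition}

\begin{proof}
Let $\nu$ be large. Evaluate $a$, $b$ and $G_\pm$ at $\xi=\frac12(t-x/\nu)$, $\eta=\frac12(t+x/\nu)$, and set
\[
U:=e^{-i\nu^2t/4}\Big(ae^{i\nu x/2}+be^{-i\nu x/2}-\frac{G_+e^{3i\nu x/2}+G_-e^{-3i\nu x/2}}{2\nu^2}\Big).
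\]
We have $\partial_t+\nu\partial_x=\partial_\eta$ and $\partial_t-\nu\partial_x=\partial_\xi$. Moreover, $i\partial_t+\partial_x^2$ multiplies $e^{-i\nu^2t/4\pm3i\nu x/2}$ by $-2\nu^2$. By \eqref{E:expand} and \eqref{E:CM}, the error $E:=(i\partial_t+\partial_x^2)U-F(U)$ satisfies
\[
|E|+\nu^{-1}|\partial_xE|\lesssim\nu^{-2},
\]
and it is supported in $|x|\lesssim\nu$. In the norm $\|f\|_\nu:=\|f\|_{L^2}+\nu^{-1}\|\partial_xf\|_{L^2}$, this gives $\|E\|_\nu\lesssim\nu^{-3/2}$.

Let $u$ be the solution of \eqref{E:NLS} with $u_0=U(0)$, and let $w=u-U$. Note that $|U|+\nu^{-1}|\partial_xU|\lesssim1$. As long as $\|w\|_{L^\infty}\le1$, we therefore have $\|F(U+w)-F(U)\|_\nu\lesssim\|w\|_\nu$, and Gronwall's inequality gives $\|w\|_\nu\lesssim\nu^{-3/2}$. This implies $\|w\|_{L^\infty}\lesssim\nu^{1/2}\|w\|_\nu\lesssim\nu^{-1}$. Hence, for large $\nu$, the solution exists and the estimate holds on $[0,T]$.

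By the Riemann--Lebesgue lemma, $\|u(t)\|_{L^2}^2=2\nu\mathcal M(t)+o(\nu)$. We apply \eqref{E:B} and let $\nu\to\infty$.
\end{proof}

\begin{corollary}\label{C:ode}
Assume \eqref{E:B}. Then $S_t$ is global and $|S_ta|\le C_*|a|$ for all $t\in\R$. If $X$ and $X'$ are the endpoints of an arc of an orbit of $e^{s\sA}$ which lies in $\K$, then $m(X')\le C_*^2m(X)$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{P:wkb} to the solution $(S_{\xi+\eta}(\chi(\xi)a),0)$, where $0\le\chi\le1$ is a smooth cutoff tending to the indicator function of an interval. This gives the bound for $t\geq0$, and conjugation gives it for $t\le0$. By \eqref{E:s}, the arc is traversed from $X$ to $X'$ in finite time if the sign of $\I$ is suitably chosen.
\end{proof}

\subsection{The Goursat problem}
On a rectangle $[0,\Xi]\times[0,H]$ we prescribe $a(\xi,0)$ and $b(0,\eta)$, and we understand \eqref{E:CM} in integral form. The \emph{incoming} and \emph{outgoing} masses are
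\begin{align*}
\mathcal M_{\rm in}&:=\int_0^\Xi|a(\xi,0)|^2d\xi+\int_0^H|b(0,\eta)|^2d\eta,\\
\mathcal M_{\rm out}&:=\int_0^\Xi|a(\xi,H)|^2d\xi+\int_0^H|b(\Xi,\eta)|^2d\eta .
\end{align*}
We recall the elementary local theory. There is $c_0>0$ such that, if the data are Borel functions bounded by $\Lambda$ and $\max(\Xi,H)\Lambda^2<c_0$, then the contraction principle gives a unique solution bounded by $2\Lambda$. It is a Lipschitz function of the data in the sup norm. The same holds backwards, with the data $a(\xi,H)$ and $b(\Xi,\eta)$. For smooth data the solution is smooth, and on any rectangle it can be continued in $\xi+\eta$ as long as it stays bounded.

\begin{proposition}\label{P:gour}
Assume \eqref{E:B}. Then
\begin{equation}\label{E:inout}
\mathcal M_{\rm out}\le C_*^6\,\mathcal M_{\rm in}
\end{equation}
for every smooth solution whose data belong to $C_c^\infty(0,\Xi)$ and $C_c^\infty(0,H)$. If \eqref{E:G} also holds, then \eqref{E:inout} is valid for every bounded Borel solution.
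\end{proposition}

\begin{proof}
In the smooth case, $a$ vanishes near $\xi=0,\Xi$ and $b$ vanishes near $\eta=0,H$. Extend $a$ by zero for $\xi\notin[0,\Xi]$ and by the flow $S_t$ for $\eta\notin[0,H]$. Extend $b$ symmetrically. We obtain a smooth solution on $\R^2$. Corollary \ref{C:ode} and Proposition \ref{P:wkb} give
\[
\mathcal M_{\rm out}\le C_*^2\mathcal M(\Xi+H)\le C_*^4\mathcal M(0)\le C_*^6\mathcal M_{\rm in}.
\]

Now let $(a,b)$ be a bounded Borel solution. Approximate its data in $L^2$ by uniformly bounded $C_c^\infty$ data, and let $(a^n,b^n)$ be the corresponding smooth solutions. Put
\[
D_n(\xi,\eta):=\int_0^\xi|a^n-a|^2(\xi',\eta)\,d\xi'+\int_0^\eta|b^n-b|^2(\xi,\eta')\,d\eta',
\]
and let $D_n^*(t)$ be the supremum of $D_n$ over the part $R_t$ of the rectangle where $\xi+\eta\le t$.

Suppose that $D_n^*(t)\le1$. Then the integrals of $|\sL(b^n)|$ in $\eta$ and of $|\sL(a^n)|$ in $\xi$, taken within $R_t$, are bounded independently of $n$ and $t$. Lemma \ref{L:stab} gives $|a^n|,|b^n|\le\Lambda$ on $R_t$, with $\Lambda$ independent of $n$ and $t$.

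Conversely, suppose that $|a^n|,|b^n|\le2\Lambda$ on $R_t$. Then
\[
\partial_\eta|a^n-a|^2+\partial_\xi|b^n-b|^2\le C(|a^n-a|^2+|b^n-b|^2)
\]
there. Integrating over $[0,\xi]\times[0,\eta]$, we get $D_n^*(t)\le o(1)+2C\int_0^tD_n^*$. Hence $D_n^*(t)=o(1)$ as $n\to\infty$, uniformly in $t$.

By continuity in $t$, for large $n$ the solution $(a^n,b^n)$ exists on the whole rectangle and $D_n(\Xi,H)\to0$. We pass to the limit in \eqref{E:inout}.
\end{proof}

\section{Trains of pulses and a control system}\label{S:pulse}

Throughout this section we assume \eqref{E:B} and \eqref{E:G}.

\subsection{Choice of the phases}
Fix $h>0$ and an integer $n$. An \emph{array} is a family $(a_{jk},b_{jk})_{0\le j,k<n}$ of bounded Borel solutions of \eqref{E:CM} on $[0,h]^2$ such that
\begin{equation}\label{E:wait}
\begin{aligned}
a_{jk}(\xi,0)&=S_{\tau_k(j,\xi)}\,a_{j,k-1}(\xi,h)&&(k\ge1),\\
b_{jk}(0,\eta)&=S_{\tau'_j(k,\eta)}\,b_{j-1,k}(h,\eta)&&(j\ge1).
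\end{aligned}
\end{equation}
The \emph{waiting times} $\tau_k,\tau_j'$ are bounded nonnegative Borel functions. The cell $(j,k)$ represents the collision of the $j$-th pulse of the first wave with the $k$-th pulse of the second.

The array is \emph{admissible} if all $X(a_{jk})$ and $X(b_{jk})$ take values in a compact subset of $\Omega$, and $h\sup(|a_{jk}|^2+|b_{jk}|^2)<c_0/2$. Its incoming mass is that of the functions $a_{j0}(\cdot,0)$ and $b_{0k}(0,\cdot)$. Its outgoing mass is that of $a_{j,n-1}(\cdot,h)$ and $b_{n-1,k}(h,\cdot)$.

In a true solution of \eqref{E:CM}, the waiting time is the width of a gap, which is the same for all points of a wave. The next lemma removes this restriction.

\begin{lemma}\label{L:array}
Every admissible array satisfies \eqref{E:inout}.
\end{lemma}

\begin{proof}
We use induction on the number of non-constant functions among the $\tau_k$ and $\tau_j'$.

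Suppose that they are all constant. Place the cells in a grid. Separate the rows $k-1$ and $k$ by a strip of height $\tau_k$ in which $b=0$, and the columns $j-1$ and $j$ by a strip of width $\tau_j'$ in which $a=0$. In each strip the other amplitude evolves by $S_t$. We obtain a bounded Borel solution on a rectangle, and Proposition \ref{P:gour} applies.

Next suppose, by symmetry, that some $\tau_k$ is not constant. We replace it by a large constant $T$. Write $a^-=a_{j,k-1}(\xi,h)$, and let $p=p(j,\xi)$ be the period of $(X,\I)(S_ta^-)$. It is bounded by admissibility. Let $\eps=\eps(j,\xi)$ be the smallest nonnegative number with
\[
(1+\eps)^2T-\tau_k(j,\xi)\in p\,\mathbb Z .
\]
This is a Borel function, and $\eps\le p/(2T)$. By scaling and periodicity,
\begin{equation}\label{E:tune}
S_T\big((1+\eps)a^-\big)=(1+\eps)S_{(1+\eps)^2T}\,a^-=(1+\eps)e^{i\theta(j,\xi)}a_{jk}(\xi,0)
\end{equation}
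for a real Borel function $\theta$.

We build a new array, keeping all the other waiting times. The rows below $k$ are solved backwards, from the data $(1+\eps)a^-$ on their top and the unchanged outgoing data for $b$. The remaining rows are solved forwards, from the data $(1+\eps)a_{jk}(\xi,0)$ and the unchanged incoming data for $b$.

Each of these two operations is a finite composition of cell solutions and of maps $S_{\pm\tau}$ with bounded $\tau$. All of these are locally Lipschitz in the sup norm and independent of $T$. So for large $T$ the new cells exist and are within $O(1/T)$ of the old ones.

Finally, multiply $a$ by $e^{i\theta(j,\xi)}$ in the rows $k,\dots,n-1$. By gauge invariance and \eqref{E:tune}, the result is an admissible array with $\tau_k\equiv T$. It satisfies \eqref{E:inout} by the induction hypothesis, and we let $T\to\infty$.
\end{proof}

\subsection{The control system}
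For $\alpha,\beta\in\R$ and $\sigma,\sigma'\in\{\pm1\}$, define a smooth vector field $W=(W_1,W_2)$ on $\Omega\times\Omega$ by
\begin{equation}\label{E:W}
\begin{aligned}
W_1(X,Y)&=(\alpha+I)X\sA+J\,X\sC+I\,Y\sT,& I&=\sigma\sqrt{q(X)},\\
W_2(X,Y)&=(\beta+J)Y\sA+I\,Y\sC+J\,X\sT,& J&=\sigma'\sqrt{q(Y)}.
\end{aligned}
\end{equation}
The family $\mathcal W$ of these fields is invariant under $W\mapsto-W$. A \emph{trajectory} is a continuous curve in $\Omega\times\Omega$ consisting of finitely many integral curves of members of $\mathcal W$. Two points lie in the same \emph{orbit} if a trajectory joins them. We write $m(X,Y):=m(X)+m(Y)$.

\begin{proposition}\label{P:orbit}
If $P_0$ and $P_1$ lie in the same orbit, then $m(P_1)\le2C_*^6\,m(P_0)$.
\end{proposition}

\begin{proof}
We first show that every trajectory $\gamma=(\gamma_1,\gamma_2)$ on $[0,2L]$ satisfies
\begin{equation}\label{E:traj}
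\int_L^{2L}m(\gamma)\,dt\le C_*^6\int_0^Lm(\gamma)\,dt .
\end{equation}
Let $h=L/n$ with $n$ large. Let $(\alpha_l,\beta_l,\sigma_l,\sigma_l')$ be the parameters of $\gamma$ just after the time $lh$. We construct an array by induction on $l=j+k$.

Set $X_{j0}:=\gamma_1(jh)$ and $X_{jk}(\xi):=X(a_{j,k-1}(\xi,h))$ for $k\ge1$. Similarly, set $Y_{0k}:=\gamma_2(kh)$ and $Y_{jk}(\eta):=X(b_{j-1,k}(h,\eta))$ for $j\ge1$. We choose the data of the cell $(j,k)$ so that
\begin{align*}
X(a_{jk}(\xi,0))&=X_{jk}(\xi)e^{h\alpha_l\sA},&\operatorname{sign}\I(a_{jk}(\xi,0))&=\sigma_l,\\
X(b_{jk}(0,\eta))&=Y_{jk}(\eta)e^{h\beta_l\sA},&\operatorname{sign}\I(b_{jk}(0,\eta))&=\sigma_l'.
\end{align*}
By \eqref{E:orbit}, this can be achieved in \eqref{E:wait} with waiting times shorter than one period. It suffices that $h$ is small and that $X_{jk},Y_{jk}$ stay in a fixed compact subset of $\Omega$.

Let $e_l$ be the supremum over $j+k=l$ and over $\xi,\eta$ of
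\[
\max\big(|X_{jk}(\xi)-\gamma_1(lh)|,\ |Y_{jk}(\eta)-\gamma_2(lh)|\big).
\]
Suppose that $e_l$ is below a small constant depending on $\gamma$. Then in these cells $(X(a),X(b))$ stays within $O(e_l+h)$ of $\gamma(lh)$, and the signs of $\I(a)$ and $\I(b)$ do not change. Formula \eqref{E:X} gives
\[
X(a_{jk}(\xi,h))=X_{jk}(\xi)+hW_1(\gamma(lh))+O(he_l+h^2),
\]
and the analogous formula holds for $b$. Hence $e_{l+1}\le(1+Ch)e_l+Ch^2$. An additional error $Ch$ arises for the boundedly many $l$ at which $\gamma$ switches from one field to another.

Since $e_0=0$, we conclude that $e_l=O(h)$ for all $l$. So the construction can be completed and the array is admissible. As $n\to\infty$, its incoming and outgoing masses converge to $\int_0^Lm(\gamma)$ and $\int_L^{2L}m(\gamma)$. Thus \eqref{E:traj} follows from Lemma \ref{L:array}.

Now let a trajectory of duration $T$ lead from $P_0$ to $P_1$, and take $L=2T$. On $[0,2T]$, let $\gamma$ go back and forth along a short arc issuing from $P_0$. On $[2T,3T]$, let it travel to $P_1$. On $[3T,4T]$, let it go back and forth near $P_1$. As the arcs shrink, \eqref{E:traj} yields $Tm(P_1)\le2TC_*^6m(P_0)$.
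\end{proof}

We use the orbit theorem of Sussmann \cite{Su} in the following form. The orbits of a family of smooth vector fields are immersed submanifolds. The set $\mathfrak g$ of smooth vector fields tangent to all orbits contains the family. It is closed under sums, Lie brackets and multiplication by smooth functions, and each integral curve of a member of $\mathfrak g$ stays in one orbit.

Using cutoff functions, we see that the last statement also holds for a field defined on an open set, if it is there a combination of members of $\mathfrak g$ with smooth coefficients.

\begin{lemma}\label{L:lie}
For the family $\mathcal W$, the set $\mathfrak g$ contains $(X\sA,0)$ and $(Y\sT\sA^k,0)$ for all $k\ge1$. If $\sA$ is invertible, it also contains $(Y\sT,0)$ and $(X\sC,0)$.
\end{lemma}

\begin{proof}
Varying $\alpha$ and $\beta$ in \eqref{E:W}, we see that $(X\sA,0)$ and $(0,Y\sA)$ belong to $\mathfrak g$. Subtracting the fields with $\sigma=\pm1$ and dividing by $2\sqrt{q(X)}$, we get $(X\sA+Y\sT,Y\sC)\in\mathfrak g$. Since $\sC=2\sA-\sT$, it follows that
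\begin{equation}\label{E:transfer}
(Y\sT,-Y\sT)\in\mathfrak g .
\end{equation}
For any matrices $\mathscr M$ and $\mathscr M'$, the bracket of $(Y\mathscr M,Y\mathscr M')$ with $(X\sA,0)$ is $(Y\mathscr M\sA,0)$, up to sign. This gives the first assertion.

If $\sA$ is invertible, the identity is a linear combination of $\sA,\sA^2,\sA^3$. Hence $(Y\sT,0)\in\mathfrak g$. Then $(0,Y\sT)\in\mathfrak g$ by \eqref{E:transfer}, and so $(0,Y\sC)\in\mathfrak g$. Exchanging the two waves gives $(X\sC,0)\in\mathfrak g$.
\end{proof}

\section{Necessity of a coercive mass}\label{S:nec}

\begin{proposition}\label{P:nec}
Under Assumption \ref{A:main}, the bound \eqref{E:B} implies \eqref{E:WNG}.
\end{proposition}

In view of \eqref{E:Z}, we assume \eqref{E:B} and $Z\cap\cK\ne\{0\}$ throughout this section, and we derive a contradiction.

\subsection{The case in which \eqref{E:G} holds}
A one-dimensional $Z$ is spanned by an eigenvector. So here $\rank\sA\ge2$.

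\medskip\noindent\emph{Rank two.}
Take a nonzero $M\in Z\cap\cK$. By Lemma \ref{L:exit} (2), all points of $\K$ whose direction is close to that of $M$ belong to $\Omega$. Since $\sT\sA\ne0$ and $\Omega$ is open, there is $Y\in\Omega$ with $V:=Y\sT\sA\ne0$.

Choose $X_0\in\K$ with $X_0\sA\notin\R V$, and let $X_t:=X_0+tM$. Then $X_t\sA\in\R V$ for at most one $t$. Hence, for all large $t$, we have $X_t\in\Omega$, and $X_t\sA$ and $V$ form a basis of $Z$.

The constant field $(M,0)$ is therefore a smooth combination of $(X\sA,0)$ and $(Y\sT\sA,0)$ near these points. By Lemma \ref{L:lie}, all $(X_t,Y)$ with large $t$ lie in one orbit. Since $m(X_t)\to\infty$, this contradicts Proposition \ref{P:orbit}.

\medskip\noindent\emph{Rank three.}
Now $Z=\R^3$, and $\Omega\ne\emptyset$ by Lemma \ref{L:exit} (3).

Suppose first that $Y\sT$ and $Y\sT\sA$ are linearly independent for some $Y$. This then holds for a dense set of $Y$, so we may take $Y\in\Omega$. Choose $X\in\Omega$ such that $X\sA$, $Y\sT$ and $Y\sT\sA$ form a basis of $\R^3$. By Lemma \ref{L:lie}, all the points $(tX,Y)$ with $t>0$ lie in one orbit. This contradicts Proposition \ref{P:orbit}.

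Suppose next that $Y\sT$ and $Y\sT\sA$ are dependent for every $Y$. By Lemma \ref{L:two}, there is a nonzero $M\in\cK$ with $M\sC=2\mu M$ for some $\mu\in\R$. Let $V:=M\sT$, so that
\[
M\sA=\mu M+\tfrac12V .
\]
By \eqref{E:G}, we have $V\notin\R M$. By our hypothesis, $V\sA\in\R V$. Thus $\Pi:=\Span\{M,V\}$ is an invariant plane. The number $\mu$ is the eigenvalue of $\sA$ on $\Pi/\R V$, so $\mu\neq0$.

Fix $s\in\R$ and let $X\in\K$ be close to $M$. For $s'$ between $0$ and $s$, the point $Xe^{s'\sC}$ lies in $\K$ and is close to $e^{2\mu s'}M$. So it lies in $\Omega$ by Lemma \ref{L:exit} (2). By Lemma \ref{L:lie}, the points $(X,Y)$ and $(Xe^{s\sC},Y)$ are in the same orbit for every $Y\in\Omega$. Letting $X\to M$ and $Y\to0$ in Proposition \ref{P:orbit}, we get $e^{2\mu s}\le2C_*^6$. This is impossible for all $s$.

\subsection{The case in which \eqref{E:G} fails}
Let $N\in Z\cap\cK$ be an eigenvector, with $N\sA=\mu N$.

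Suppose that $\mu=0$, and write $N=N'\sA$. If $N\in\K$ or $\langle N,N'\rangle\ne0$, then $X=N+\delta N'$ lies in $\K$ for a suitable small $\delta\ne0$. Then $Xe^{s\sA}=X+s\delta N$ stays in $\K$ and is unbounded as $s\delta\to+\infty$. This contradicts Corollary \ref{C:ode}. If $\rank\sA=1$, the same argument applies to any $X\in\K$ with $X\sA\ne0$. The only remaining possibility is excluded by Assumption \ref{A:main} (b).

So $\mu\ne0$. Then Corollary \ref{C:ode} shows that $N\notin\K$, that is, $N\in\partial\K$. For $V\in\R^3$ put
\[
\phi_V(s):=e^{\mu s}\langle N,Ve^{s\sA}\rangle .
\]
This function depends only on $V$ modulo $N$, and
\begin{equation}\label{E:phi}
g_{cN+\delta V}(s)=2c\delta\,\phi_V(s)+\delta^2g_V(s),
\end{equation}
where $g_V(s)=q(Ve^{s\sA})$.

Suppose that the map induced by $\sA$ on $\R^3/\R N$ has real eigenvalues, and take $V\in\K$. Then $\phi_V(0)>0$ and $\phi_V$ has at most one real zero. So $\phi_V$ is positive on a half-line containing $0$. By \eqref{E:phi}, for small $\delta>0$ the orbit of $N+\delta V$ follows $e^{\mu s}N$ inside $\K$ for an arbitrarily long range of $s$. This again contradicts Corollary \ref{C:ode}.

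It remains to treat the case in which the induced map has no real eigenvalue. In particular, $N^\perp$ is not $\sA$-invariant. We shall amplify a single pulse near the direction $N$ by a fixed number of very weak collisions.

\medskip\noindent\emph{Step 1: choice of the second wave.}
We choose $b_*\in\C^2$, $V\in\R^3$, $\zeta\in\R$ and $r\in\{1,2\}$ as follows. We write $Y_*=X(b_*)$.

If $N\sC\notin\R N$, let $r=1$, $\zeta=0$ and $V=\I(b_*)N\sC$, where $\I(b_*)\neq0$. By \eqref{E:conf}, $N$ and $V$ span $N^\perp$. As this plane is not invariant, $\phi_V'(0)=\langle N,V\sA\rangle\ne0$. We choose the sign of $\I(b_*)$ so that $\mu\phi_V'(0)>0$.

If $N\sC\in\R N$, then $N^\perp$ is $\sC$-invariant by \eqref{E:conf}. The linear form $Y\mapsto\langle N,Y\sT\rangle$ therefore vanishes at $N$ but not on the tangent plane $N^\perp$. So it takes both signs on $\cK$. We choose $b_*$ so that $\zeta:=\langle N,Y_*\sT\rangle$ satisfies $\mu\zeta>0$. We let $r=2$ and $V=\frac12\zeta Y_*\sT$.

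Let $s_*$ solve $\ddot s_*=\phi_V'(s_*)$ with $s_*(0)=0$ and $\dot s_*(0)=\zeta$. In both cases we can fix a small $\tau_*>0$ such that
\[
\Lambda:=e^{\mu s_*(\tau_*)}>1 .
\]

\medskip\noindent\emph{Step 2: the data.}
Fix an integer $k$, and let $h\to0$. For $1\le j\le k$ put
\[
h_j:=h^{k+1-j},\qquad \eta_1:=0,\qquad \eta_{j+1}:=\eta_j+h_j+\tau_*\Lambda^{1-j}h_j^{-r/2}.
\]
Take real functions $\psi,\chi\in C_c^\infty(0,1)$ with $0\le\psi\le1$, $\psi=1$ on $[\frac14,\frac34]$ and $\int\chi^2=1$. Let $X(a_*)=N$. On $[0,h]\times[0,\eta_{k+1}]$ we solve \eqref{E:CM} with
\[
a(\xi,0)=\psi(\xi/h)a_*,\qquad b(0,\eta)=\sum_{j=1}^k\chi\Big(\frac{\eta-\eta_j}{h_j}\Big)b_* .
\]
For small $h$, the local theory applies in each collision $\eta_j\le\eta\le\eta_j+h_j$. Between collisions $b=0$, and Corollary \ref{C:ode} applies. So the solution exists, is smooth, and satisfies $|a|\le(2C_*)^k|a_*|$.

In the $j$-th collision, put $\theta(\eta):=\int_{\eta_j}^\eta\chi((\eta'-\eta_j)/h_j)^2d\eta'$. It increases from $0$ to $h_j$. Since the first wave has width $h$, we have there
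\begin{equation}\label{E:pump}
X(b)=\theta'(\eta)\,(Y_*+O(h)),\qquad \I(b)=\theta'(\eta)\,(\I(b_*)+O(h)).
\end{equation}

\medskip\noindent\emph{Step 3: one collision and one gap.}
Fix $\xi\in[\frac h4,\frac{3h}4]$, and write $X=X(a)$ and $I=\I(a)$. All errors below are uniform in $\xi$. We claim that at $\eta=\eta_j$
\begin{equation}\label{E:ind}
X=(c+o(1))N+o(h_j^r),\qquad c:=\Lambda^{j-1}.
\end{equation}
This is clear for $j=1$. Assume it for some $j$. Then also $I=o(h_j^{r/2})$ at $\eta_j$, because $I^2=q(X)$. We show that at the end of the collision
\begin{equation}\label{E:kick}
X=(c+o(1))N+c\,h_j^r(V+o(1)),\qquad I=c\,h_j^{r/2}(\zeta+o(1)).
\end{equation}

If $r=1$, then $I=o(h_j^{1/2})$ throughout the collision, by \eqref{E:I}. So \eqref{E:kick} follows by integrating \eqref{E:X} and using \eqref{E:pump}.

If $r=2$, then \eqref{E:I}, \eqref{E:pump} and $\langle N,N\sA\rangle=0$ give $I=c\zeta\theta+o(h_j)$. Both $\sA$ and $\sC$ preserve $\R N$. Denoting classes modulo $N$ by brackets, we get from \eqref{E:X}
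\[
\partial_\eta[X]=c\zeta\,\theta\theta'\,[Y_*\sT]+o(h_j)+O(|[X]|).
\]
Integration gives \eqref{E:kick}.

In the following gap, $X$ evolves according to \eqref{E:s}. We use the time variable $\tau=c\,h_j^{r/2}(\eta-\eta_j-h_j)$, which runs from $0$ to $\tau_*$. By \eqref{E:phi} and \eqref{E:kick}, the equation for $s$ becomes
\[
\frac{d^2s}{d\tau^2}=\phi_V'(s)+o(1),\qquad s(0)=0,\qquad \frac{ds}{d\tau}(0)=\zeta+o(1),
\]
where the first error is locally uniform in $s$. Hence $s(\tau_*)=s_*(\tau_*)+o(1)$, and
\[
X=(c\Lambda+o(1))N+O(h_j^r)\qquad\text{at }\eta=\eta_{j+1}.
\]
Since $h_j=o(h_{j+1})$ for $j<k$, this proves the claim.

At $\eta=\eta_{k+1}$ we obtain $|a|^2=(\Lambda^k+o(1))|a_*|^2$ on an interval of length $h/2$. On the other hand, $\mathcal M_{\rm in}\le h(|a_*|^2+2|b_*|^2)$. The first part of Proposition \ref{P:gour} now gives
\[
\tfrac12\Lambda^k|a_*|^2\le C_*^6(|a_*|^2+2|b_*|^2),
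\]
which is false for large $k$. The proof of Proposition \ref{P:nec} is complete. \qed

\section{Growth of solutions}\label{S:growth}

We first record that distant solutions decouple. Let $u$ and $v$ be $L^2$ solutions on $[0,T]$, and put $v^y(t,x):=v(t,x-y)$. Both $u$ and $v$ belong to $L^3([0,T];L^6)$. Hence
\[
F(u+v^y)-F(u)-F(v^y)\to0\quad\text{in }L^1([0,T];L^2)\quad\text{as }y\to\infty .
\]
By the stability estimate of the $L^2$ local theory, the solution $w_y$ with data $u(0)+v^y(0)$ exists on $[0,T]$ for large $y$, and $w_y-u-v^y\to0$ in $L^\infty([0,T];L^2)$. In particular,
\begin{equation}\label{E:dec}
\|w_y(T)\|_{L^2}^2\to\|u(T)\|_{L^2}^2+\|v(T)\|_{L^2}^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:growth}]
By Proposition \ref{P:nec}, the bound \eqref{E:B} fails. So there is a solution $v$ with $0\ne v(0)\in C_c^\infty$ and a time $T$ such that
\[
\|v(T)\|_{L^2}\ge8\delta^{-2}\|v(0)\|_{L^2}.
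\]
The ratio of these norms is invariant under the scaling $v\mapsto\lambda v(\lambda^2t,\lambda x)$.

(1) Scaling with a small $\lambda$, we may assume $\|v(0)\|_{H^k}\le2\|v(0)\|_{L^2}\le\delta/2$. Choose an integer $n$ with $\delta/4\le\sqrt n\,\|v(0)\|_{L^2}\le\delta/2$. Let $u_0$ be the sum of $n$ widely separated translates of $v(0)$. Then $\|u_0\|_{H^k}\le\delta$. By repeated use of \eqref{E:dec},
\[
\|u(T)\|_{L^2}\ge\tfrac12\sqrt n\,\|v(T)\|_{L^2}\ge\delta^{-1}.
\]

(2) For an integer $R$, let $O_R$ be the set of $u_0\in H^k$ such that $\|u(t)\|_{L^2}>R$ for some $t<T_+$. It is open by continuous dependence. Let $u_0\notin O_R$, so that $T_+=\infty$. By (1) and \eqref{E:dec}, we can add to $u_0$ a distant translate of an arbitrarily small element of $H^k$ and obtain an element of $O_R$. Thus $O_R$ is dense. The set in question is $\bigcap_RO_R$, and Baire's theorem applies.

(3) Let $K=\kappa\lambda^{1/(2|s|)}$ with $\kappa>0$, and consider the solution
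\[
u(t,x)=e^{iKx-iK^2t}\,\lambda v(\lambda^2t,\lambda(x-2Kt)).
\]
Since $\lambda K^{2s}=\kappa^{2s}$, we have
\[
\|u(\lambda^{-2}t)\|_{H^s}^2=\kappa^{2s}\int\Big(\frac{1+(K+\lambda\xi)^2}{K^2}\Big)^{s}|\widehat v(t,\xi)|^2\,d\xi .
\]
Let $\lambda\to\infty$. As $|s|<\frac12$, the quotient $K/\lambda$ grows like a positive power of $K$. By the rapid decay of $\widehat v(0)$, we get $\|u(0)\|_{H^s}\to\kappa^s\|v(0)\|_{L^2}$. By Fatou's lemma, $\liminf\|u(\lambda^{-2}T)\|_{H^s}\ge\kappa^s\|v(T)\|_{L^2}$. It remains to choose $\kappa$ with $\kappa^s\|v(0)\|_{L^2}=\delta/2$ and to take $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
If (1) holds, every $L^2$ solution is global and satisfies the bound in \eqref{E:B}. This gives (2) and (3). Proposition \ref{P:nec} shows that (2) implies (1). Theorem \ref{T:growth} (2) shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:M}]
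If $\det\sA\ne0$, then Assumption \ref{A:main} holds and \eqref{E:WNG} fails.

Now let $\sA^2\Gamma=-\omega^2\Gamma$ with $\omega>0$ and $\Gamma\in\mathcal P_+$. Then zero is at most a simple eigenvalue of $\sA$, so (b) holds. Suppose that $\sT\sA=0$. Then $\sC=2\sA$ on the column space of $\sA$, which is $\sA$-invariant and contains $\Gamma$. Hence
\[
e^{\pi\sC/(2\omega)}\Gamma=e^{\pi\sA/\omega}\Gamma=-\Gamma .
\]
This is impossible, because $e^{s\sC}$ preserves $\K$ and $X\Gamma$ has a fixed sign on $\K$. So (a) holds as well.

Finally, \eqref{E:model} belongs to this class, with $\omega=1$ and $\Gamma={}^t(1,0,1)$. For this system $\Ker\sA$ is spanned by ${}^t(0,1,0)\notin\mathcal P_+$.
\end{proof}

\appendix

\section{An exceptional system}\label{S:ex}

Let $\beta\ge1$ and consider
\[
F_1=|u_1|^2u_1+\beta u_1^2\ol{u_2},\qquad F_2=|u_2|^2u_2+\beta u_2^2\ol{u_1}.
\]
Here
\[
\sA=\begin{bmatrix}-\beta&-1&0\\0&0&0\\0&1&\beta\end{bmatrix},\qquad
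\sT=\begin{bmatrix}0&-2&0\\0&0&0\\0&2&0\end{bmatrix},\qquad \sT\sA=0 .
\]
The kernel of $\sA$ is spanned by $\Gamma={}^t(1,-\beta,1)\notin\mathcal P_+$, so there is no coercive mass.

For a solution of \eqref{E:CM}, formula \eqref{E:X} gives $\partial_\eta X(a)\Gamma+\partial_\xi X(b)\Gamma=0$. Moreover, $\sL(b)$ is diagonal with real trace, so $\partial_\eta|a_1a_2|=\partial_\xi|b_1b_2|=0$. Therefore
\[
e(a):=|a|^2+2\beta\big(|a_1a_2|-\Re(\ol{a_1}a_2)\big)\sim|a|^2
\]
satisfies $\partial_\eta e(a)+\partial_\xi e(b)=0$.

Thus the hyperbolic system has a coercive conserved density which is not a quadratic form, and no solution of \eqref{E:CM} can produce large growth. This density is not conserved by the free Schr\"odinger flow. We do not know whether \eqref{E:B} holds for this system.

\end{document}
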